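\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\DL}{\textsc{DeLaM}}
\newcommand{\DLv}{\textsc{DeLaM}\ensuremath{^{+}}}
\newcommand{\lv}{\text{\textsc{v}}}
\newcommand{\lc}{\text{\textsc{c}}}
\newcommand{\ld}{\text{\textsc{d}}}
\newcommand{\lm}{\text{\textsc{m}}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Ctx}{\mathsf{Ctx}}
\newcommand{\ze}{\mathsf{zero}}
\newcommand{\su}{\mathsf{succ}\,}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\fst}{\mathsf{fst}\,}
\newcommand{\snd}{\mathsf{snd}\,}
\newcommand{\bx}{\mathsf{box}\,}
\newcommand{\letbox}[2]{\mathsf{letbox}\ #1 \leftarrow #2\ \mathsf{in}\ }
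\newcommand{\elim}{\mathsf{elim}}
\newcommand{\MT}{M_{\mathsf{Typ}}}
\newcommand{\Mt}{M_{\mathsf{Trm}}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\Code}{\mathsf{Code}}
\newcommand{\fold}{\mathsf{fold}}
\newcommand{\run}{\mathsf{run}\,}
\newcommand{\ty}{\mathsf{ty}}
\newcommand{\Pred}{\mathsf{Pred}}
\newcommand{\Prog}{\mathsf{Prog}}
\newcommand{\Lens}{\mathsf{Lens}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\WO}{\mathsf{WO}}
\newcommand{\Hier}{\mathsf{Hier}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\HA}{\mathsf{HA}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\Gam}{\mathbf{\Gamma}}
\newcommand{\PAG}{\PA+\TI({<}\Gam_\omega)}
\newcommand{\cut}{{\upharpoonright}}

\title{The Strength of Layering: Meta-programming Takes\\ Martin-L\"of Type Theory from $\Gam_0$ to $\Gam_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

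\begin{document}
\maketitle

\begin{abstract}
\DL{} extends Martin-L\"of type theory (MLTT) with a layer of meta-programs that build, inspect and run code. We determine what this layer adds to a core with $\Pi$, $\Sigma$, natural numbers and universes. The numerical functions that \DL{} computes are exactly the provably total functions of arithmetic with transfinite induction below $\Gam_\omega$, whereas MLTT stops at the Feferman--Sch\"utte ordinal $\Gam_0$. If the recursor on code also computes on code that is only known to be a variable, then $\Gam_\omega$ measures the arithmetical theorems too, and a meta-program proves the consistency of MLTT. The cause is that recursion on code implements recursion on universe levels.
\end{abstract}

\section{Introduction}

Hu and Pientka \cite{HP-tr,HP-popl} apply their layering principle \cite{HP-esop} to MLTT and obtain \DL. In this type theory a meta-program may quote terms of the core language, recurse on their syntax and run them. They prove that \DL{} is consistent and that its conversion is decidable, and they propose it as a foundation for type-safe tactics.

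A foundation for tactics raises one more question: can tactics do anything that the core cannot? For ordinary tactics the answer is no, since they only output core proofs. The answer is also no for staging in two-level type theory \cite{Kov-stage}, where code cannot be inspected. In \DL{} a closed meta-program of a code type likewise evaluates to a core proof. But a meta-program can also run code that depends on a variable, and then no single core proof is produced. To our knowledge, neither conservativity nor the strength of the system has been studied.

For the core there is a classical answer. Hancock conjectured, and Aczel and Feferman proved, that MLTT with a sequence of universes and no W-types has the strength $\Gam_0$ of predicative analysis \cite{Fef}. We prove the corresponding theorem for the layered theory. Let $\Gam_0,\Gam_1,\dots$ enumerate the ordinals closed under the Veblen function, let $\Gam_\omega$ be their limit, and let $\PAG$ be Peano arithmetic with transfinite induction up to each $\Gam_k$.
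\begin{itemize}
\item The functions on natural numbers computed by \DL{} are exactly the provably total functions of $\PAG$ (Theorem~\ref{thm:fun}). So meta-programs cannot be compiled away.
\item Let \DLv{} be \DL{} with the variable equation of the recursor stated for all code known to be a variable. Then \DLv{} and $\PAG$ prove the same negative arithmetical sentences and the same $\Pi^0_2$ sentences (Theorem~\ref{thm:arith}). In particular \DLv{} proves the consistency of MLTT, so it is not conservative.
\end{itemize}
The presentation in \cite{HP-tr} has only $\Pi$-types, natural numbers and universes. Throughout, we take the core to contain $\Sigma$-types too, as MLTT usually does. Our lower bounds use them. Our upper bounds hold with or without $\Sigma$-types and with or without the extra equation.

We first recall the system. We then derive a recursion principle for universe levels, which is the main new idea, and use it for well-ordering proofs up to every $\Gam_k$. Next we build logical relations for \DLv{} in a metatheory weak enough to give the matching upper bound. The last section collects the consequences.

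\section{Dependent Layered Modal Type Theory}\label{sec:sys}

In this section, we fix the system. The full list of rules is in \cite[Sec.~4]{HP-tr}. A few indices in the branches of the recursor are misprinted there, and we use the reading under which the rules are well formed.

\subsection{Highlights}

Three features together account for the extra strength. First, every type of code lives at level $0$, whatever levels the code mentions. Second, the branches of the recursor bind level variables, so a meta-program can follow code into ever higher universes. Third, code can be run. One restriction accounts for the upper bound: a universe-polymorphic type has no level, so it cannot be the motive of a recursion.

\subsection{Syntax and Judgments}

Levels are $l ::= \ell \mid 0 \mid 1+l \mid l\sqcup l'$. We identify equivalent levels, so closed levels are natural numbers. Judgments have the form $L\mid\Psi;\Gamma\vdash_i J$, where $L$ lists level variables, $\Psi$ is a global context, $\Gamma$ is a local context and $i$ is one of the layers $\lv<\lc<\ld<\lm$. Here $J$ is $T\at l$ (a type of level $l$), $t:T\at l$, $\delta:\Delta$ (a local substitution), or the corresponding equivalence $\approx$. We omit what can be inferred.

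The \emph{core} is layer $\ld$ with $\Psi$ empty. It has non-cumulative Tarski-style universes:
\[
\Nat\at 0,\qquad \Ty_l\at 1+l,\qquad \El^l\,t\at l\ \ (t:\Ty_l),\qquad
\Pi^{l,l'}(x:S).T\at l\sqcup l',\qquad \Sigma^{l,l'}(x:S).T\at l\sqcup l' .
\]
The formers $\Nat,\Ty,\Pi,\Sigma$ have codes in the universes. The recursor on numbers is $\rec^l\,(x.M)\,s\,(x,y.s')\,t$, with $M\at l$. An abstraction records its domain and both levels, and an application $(t:\Pi^{l,l'}(x:S).T)\,s$ records the whole function type. Pairs and projections record their $\Sigma$-type in the same way, and the rules for all of these have the recorded types among their premises. The usual $\beta$, $\eta$ and decoding equations hold.

Layer $\lc$ has the same expressions without any computation, although their types are compared at layer $\ld$. Layer $\lv$ has only variables. A global context declares context variables $g:\Ctx$, type variables $U:(\Delta\vdash_i\at l)$ with $i\in\{\lc,\ld\}$, and term variables $u:(\Delta\vdash_i T\at l)$ with $i\in\{\lv,\lc\}$. A local context may begin with a context variable. A variable declared at layer $i$ may be used at any layer $i'\ge i$, as $U^\delta$ or $u^\delta:T[\delta]$, where $\delta:\Delta$ at layer $i'$. The case $i'=\lm$ is \emph{running} code. We omit $\delta$ when it is an identity or a weakening.

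Layer $\lm$ extends the core with the following types, none of which has a code in a universe.
\begin{itemize}
\item For $\Delta$ and $T$ at layer $\ld$, the contextual types $\square(\Delta\vdash\at l)$ and $\square(\Delta\vdash T\at l)$ have level $0$. They contain $\bx e$ for every type, resp.\ term, $e$ of layer $\lc$ in $\Delta$. The eliminator $\letbox{u}{t}t'$ has a dependent motive, binds $u$ at layer $\lc$, and reduces to $t'[e/u]$ when $t$ is $\bx e$.
\item The meta-function types $(g:\Ctx)\Rightarrow T$ and $(U:(\Delta\vdash_\ld\at k))\Rightarrow T$ have the level of $T$. Their elements are applied to contexts, resp.\ types, of layer $\ld$, and obey $\beta$ and $\eta$.
\item The universe-polymorphic type $\vec\ell\Rightarrow T$ also obeys $\beta$ and $\eta$. It is marked $\omega$, which is not a level.
\end{itemize}

\subsection{The Recursor on Code}

The mutual recursor has two motives,
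\begin{align*}
\MT(\ell,g,x)\at l_1&\quad\text{for } x:\square(g\vdash\at\ell),\\
\Mt(\ell,g,U_T,x)\at l_2&\quad\text{for } U_T:(g\vdash_\ld\at\ell),\ x:\square(g\vdash U_T\at\ell).
\end{align*}
The levels $l_1,l_2$ do not contain $\ell$. We write $\elim(l,\Delta,t):\MT(l,\Delta,t)$ and $\elim(l,\Delta,T,t):\Mt(l,\Delta,T,t)$.

There is one branch for each constructor of the core, read off from its typing rule. The branch binds level variables for the level annotations, and a context variable $g$. For each immediate subexpression it binds a global variable at layer $\lc$ and a local variable for the recursive result. The type of that result is the motive at the level, context and type of the corresponding premise. The type of the branch is the motive at the conclusion. We use three recursive results:
\[
\begin{array}{l|l|c}
\text{code} & \text{recursive result} & \text{level of the code}\\\hline
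\El^\ell\,u_t & x_t:\Mt(1+\ell,\,g,\,\Ty_\ell,\,\bx u_t) & \ell\\
\rec^\ell\,(x.U_M)\,u_s\,(x,y.u_{s'})\,u_t & x_s:\Mt(\ell,\,g,\,U_M^{\ze/x},\,\bx u_s) & \ell\\
(u_t:\Pi^{\ell,\ell'}(x:U_S).U_T)\,u_s & x_T:\MT(\ell',\,(g,x:U_S),\,\bx U_T) & \ell'
\end{array}
\]
Two branches are special. The branch for $\lambda$ also binds a type variable $U_T$ at layer $\ld$ for the codomain. The branch $t_x$ for variables binds $\ell$, $g$, a type variable $U_T$ at layer $\ld$, and $u_x:(g\vdash_\lv U_T\at\ell)$. On the box of a constructor, the recursor equals the corresponding branch, instantiated with the components and the recursive calls.

In \DL{} the equation
\[
\elim(l,\Delta,T,\bx t)\approx t_x[l/\ell,\Delta/g,T/U_T,t/u_x]\tag{V}
\]
is available when $t$ is a local variable of $\Delta$. We define \DLv{} by allowing it whenever $\Delta\vdash_\lv t:T\at l$. This includes the case $t=u_x$.

\begin{remark}
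The extension is what turns the recursor into an induction principle. Without it, a derivation at layer $\lm$ stays correct when $u_x$ is redeclared at layer $\lc$. The variable branch alone then inhabits the motive at every term.
\end{remark}

\subsection{Syntactic Properties and Evaluation}

We use the following facts from \cite[Sec.~5]{HP-tr}. They are proved by inductions on syntax and derivations, which $\PA$ can carry out. The cases for $\Sigma$ repeat those for $\Pi$, and (V) is stable under substitution.
\begin{enumerate}
\item[(S1)] Level, global and local substitutions compose and commute. These laws depend only on scoping.
\item[(S2)] Judgments are closed under weakening, substitution and equivalence of contexts, and their presuppositions are derivable. Equivalent global substitutions give equivalent results. Hence equivalence of contexts and equivalence of global substitutions are partial equivalence relations (PERs).
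\item[(S3)] Judgments lift to higher layers. An expression of the core is also well typed at layer $\lc$.
\item[(S4)] Expressions that are equivalent at layer $\lv$ or $\lc$ are equal.
\item[(S5)] If an expression is well typed at layer $\lc$, then the premises of the rule for its head constructor are derivable, and its level and type are equivalent to those in the conclusion of that rule.
\end{enumerate}
For a core term $t$, let $\ty(\Delta,t)$ be the type in the conclusion of the rule for its head. This type is determined by $\Delta$ and the annotations, except for an abstraction $\lambda(x:S).b$, where we take $\ty((\Delta,x:S),b)$ as the codomain.

\begin{lemma}[Type Synthesis]\label{lem:ty}
If $\Psi$ is empty and $\Delta\vdash_\lc t:T\at l$, then $\Delta\vdash_\ld T\approx\ty(\Delta,t)\at l$.
\end{lemma}
\begin{proof}
Induction on $t$, using (S5).
\end{proof}

A \emph{program} is a well-scoped type or term, not necessarily well typed, with no free variables of any kind. Programs may also contain a new constant $\varnothing$, both as a type and as its code, with $\El^0\,\varnothing\rightsquigarrow\varnothing$. We evaluate programs by the deterministic weak head reduction of \cite[Sec.~6.2]{HP-tr}, except that we never check or reduce annotations. In particular, the recursor takes its level arguments from the annotations of the code (from its own index $l$ for a variable), and for $\lambda(x:S).b$ it takes $\ty((\Delta,x:S),b)$ as the codomain.

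We write $a\Downarrow w$ if $a$ reduces to the weak head normal form $w$. A program has \emph{value} $0$ if it evaluates to $\ze$, and value $n+1$ if it evaluates to $\su a$ where $a$ has value $n$. A closed term $f:\Nat\to\Nat$ \emph{computes} $F$ if $f\,\bar n$ has value $F(n)$ for every numeral $\bar n$.

\section{Recursion on Universe Levels}\label{sec:lev}

In this section, we derive a rule that turns a step from level $1+\ell$ to level $\ell$ into a proof by induction. The $n$-th instance of the conclusion uses $n$ further universes. We work in \DLv, and return to \DL{} at the end.

\subsection{Arithmetic}

The core has no empty type, so a variable $R:\Ty_0$ plays the role of falsity. It begins the local context throughout Sections~\ref{sec:lev} and~\ref{sec:wo}. We omit $\El$ and annotations. A type $A$ is \emph{explosive} if there is a term of type $R\to A$. Define $m=n:\Ty_0$ by double recursion:
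\[
(\ze=\ze)\approx R\to R,\qquad(\ze=\su n)\approx(\su m=\ze)\approx R,\qquad(\su m=\su n)\approx(m=n).
\]

\begin{lemma}[Transport]\label{lem:transport}
If $X(n)$ is an explosive family of types, then $\Pi m\,n.\ m=n\to X(m)\to X(n)$ is inhabited.
\end{lemma}
\begin{proof}
We inhabit $\Pi m\,n.\ m=n\to\Pi(f:\Nat\to\Nat).\,X(f\,m)\to X(f\,n)$ by recursion on $m$ and cases on $n$. The mixed cases use explosion. The case of two successors applies the IH to $f\circ\mathsf{succ}$. Finally we take $f$ to be the identity.
\end{proof}

An arithmetical formula $\chi$ is read as a code $\chi^R:\Ty_0$ by propositions-as-types, with $R$ for falsity and with primitive recursive functions defined by $\rec$. Every $\chi^R$ is explosive, by induction on $\chi$. So the usual interpretation applies: the core inhabits $\chi^R$ for every theorem $\chi$ of Heyting arithmetic $\HA$.

\subsection{Folding over Code}

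\begin{definition}
A \emph{level system} $(P,z,s)$ consists of an explosive type $P(\ell,n)$, depending on a level variable $\ell$ and on $n:\Nat$, and terms
\[
z(\ell):P(\ell,\ze),\qquad s(\ell):\Pi n.\ P(1+\ell,n)\to P(\ell,\su n).
\]
It is \emph{small} if the level of $P$ does not contain $\ell$. A \emph{solution at $l$} is a term of type $\Pi n.\,P(l,n)$.
\end{definition}

We first define the \emph{depth} $|e|:\Nat$ of code by the recursor, with both motives $\Nat$. The branch for $\El$ is $\su x_t$, the branch for $\rec$ is $x_s$, the branch for application is $x_T$, and all other branches are $\ze$. Leaving the indices implicit, we have
\[
|\bx\El\,t|\approx\su|\bx t|,\qquad
|\bx\rec\,M\,s\,s'\,t|\approx|\bx s|,\qquad
|\bx(t:\Pi(x:S).T)\,s|\approx|\bx T| .
\]
Let $\Code_l(\Delta):=\square(\Delta\vdash\Ty_l\at 1+l)$.

\begin{lemma}[Folding]\label{lem:fold}
For every small level system and every $c:\Code_l(\Delta)$, there is a term $\fold(c):P(1+l,|c|)$.
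\end{lemma}
\begin{proof}
We use the recursor with $\MT(\ell,g,x):=P(\ell,|x|)$ and $\Mt(\ell,g,U_T,x):=P(\ell,|x|)$. These are legal motives because the system is small.
\begin{itemize}
\item[Case] $\El$. We have $x_t:P(1+\ell,|\bx u_t|)$, and the goal is equivalent to $P(\ell,\su|\bx u_t|)$. We take $s(\ell)\,|\bx u_t|\,x_t$.
\item[Case] $\rec$ and application. By the table and the equations for depth, the goal is the type of $x_s$, resp.\ $x_T$.
\item[Case] Variables. The goal is $P(\ell,|\bx u_x|)$. By (V) it is $P(\ell,\ze)$, and we take $z(\ell)$.
\item[Case] Any other constructor. The goal is equivalent to $P(l',\ze)$ for some level $l'$, and we take $z(l')$.\qedhere
\end{itemize}
\end{proof}

\subsection{Generating Deep Code}

To use folding we need code of every depth at a fixed level. The difficulty is that the subexpressions of such code live at unboundedly many levels. We will let folding generate its own inputs. Define
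\[
G(\ell,n):=(g:\Ctx)\Rightarrow\Code_\ell(g)\to\Sigma(c:\Code_\ell(g)).\ |c|=n .
\]
This type has level $0$ and is explosive. Its second argument supplies some element of $\Ty_\ell$, which for a variable $\ell$ we could not otherwise write down.

\begin{lemma}[Generators]\label{lem:gen}
$G$ is part of a small level system.
\end{lemma}
\begin{proof}
Let $w:(g\vdash_\lc\Ty_\ell)$. Suppose that $T$ is a type of layer $\lc$ in the context $g,x:\Nat$, and that $T\approx\Ty_\ell$ at layer $\ld$. Put
\[
K(T):=\bigl(\lambda(x:\Nat).\,w\ :\ \Pi^{0,1+\ell}(x:\Nat).T\bigr)\ \ze .
\]
Types of code are compared at layer $\ld$, so $\bx K(T):\Code_\ell(g)$. Moreover $|\bx K(T)|\approx|\bx T|$. Since $|\bx\Ty_\ell|\approx\ze$, we may take
\[
z(\ell):=\Lambda g.\,\lambda y.\ \letbox{w}{y}\langle\bx K(\Ty_\ell),\ \lambda r.r\rangle .
\]
For the step, let $u:(g,x:\Nat\vdash_\lc\Ty_{1+\ell})$ and put
\[
T_u:=\El^{1+\ell}\bigl(\rec^{2+\ell}\,(\_.\Ty_{1+\ell})\ u\ (\_,\_.\Ty_\ell)\ (\su\ze)\bigr).
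\]
At layer $\ld$ the recursion discards $u$, so $T_u\approx\Ty_\ell$. On the other hand,
\[
|\bx K(T_u)|\approx|\bx T_u|\approx\su|\bx u|,
\]
where the last depth is taken at $\Code_{1+\ell}(g,x:\Nat)$. Now let $p:G(1+\ell,n)$, and abbreviate $p':=p\ (g,x:\Nat)\ (\bx\Ty_\ell)$. Define
\[
s(\ell)\,n\,p:=\Lambda g.\,\lambda y.\ \letbox{w}{y}
\bigl(\letbox{u}{\fst p'}\lambda q.\,\langle\bx K(T_u),q\rangle\bigr)\ (\snd p').
\]
The motive of the inner $\mathsf{letbox}$ sends $c'$ to $|c'|=n\to\Sigma(c:\Code_\ell(g)).\,|c|=\su n$. Its body is well typed because $(\su|\bx u|=\su n)\approx(|\bx u|=n)$.
\end{proof}

\begin{theorem}[Small Level Recursion]\label{thm:small}
Every small level system has a solution at every level $l$.
\end{theorem}
\begin{proof}
For any small system $P$ we define
\[
\mathsf{up}_P:\Pi n.\ G(l,n)\to P(l,\su n).
\]
Apply the given element of $G(l,n)$ to the context $X:\Ty_l$ and to $\bx X$. This yields code $c$ and a proof of $|c|=n$. We transport $\fold(c):P(1+l,|c|)$ to $P(1+l,n)$ and apply $s(l)$.

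By Lemma~\ref{lem:gen} we may take $P:=G$. Ordinary recursion on $n$, with base $z_G(l)$ and step $\mathsf{up}_G$, gives $\mathsf{gen}:\Pi n.\,G(l,n)$. The solution for $P$ sends $\ze$ to $z(l)$ and $\su n$ to $\mathsf{up}_P\,n\,(\mathsf{gen}\,n)$.
\end{proof}

\subsection{Large Families}

We now remove smallness when the step belongs to the core. The idea is to pass the \emph{code} of a continuation, which is small, and to run it at the top level reached.

\begin{theorem}[Level Recursion]\label{thm:large}
Let $(A,z,s)$ be a level system in the context $R:\Ty_0$ such that $A$ and $s$ belong to the core. The term $z$ may be any meta-program. Then the system has a solution at every level $l$ not containing $\ell$.
\end{theorem}
\begin{proof}
Define $\oplus$ by recursion on its first argument, so that $\ze\oplus n\approx n$ and $(\su j)\oplus n\approx j\oplus\su n$. Put
\begin{align*}
C(\ell)&:=\Sigma(j:\Nat).\ \Pi m.\ A(\ell,m)\to A(l,j\oplus m),\\
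\run\kappa&:=\letbox{u}{\kappa}u^{R/R}\qquad\text{for }\kappa:\square(R:\Ty_0\vdash C(\ell)),\\
P(\ell,n)&:=\Pi\bigl(\kappa:\square(R:\Ty_0\vdash C(\ell))\bigr).\ A(l,\fst(\run\kappa)\oplus n).
\end{align*}
The type $P$ is explosive. Its level is that of $A(l,\cdot)$, which does not contain $\ell$. It becomes a small level system with
\begin{align*}
z_P(\ell)&:=\lambda\kappa.\ \snd(\run\kappa)\ \ze\ z(\ell),\\
s_P(\ell)\,n\,p&:=\lambda\kappa.\ \letbox{u}{\kappa}
p\ \bigl(\bx\langle\su(\fst u),\ \lambda m\,a.\ \snd u\ (\su m)\ (s(\ell)\,m\,a)\rangle\bigr).
\end{align*}
The term $s(\ell)$ may appear under $\mathsf{box}$ by (S3). The boxed pair has type $C(1+\ell)$ by the equation for $\oplus$. The body of the $\mathsf{letbox}$ has type $A(l,\su(\fst u)\oplus n)$, which is equivalent to the required $A(l,\fst(\run(\bx u))\oplus\su n)$.

Theorem~\ref{thm:small} gives $\Pi n.\,P(l,n)$. We apply it to $n$ and $\bx\langle\ze,\lambda m\,a.\,a\rangle$ and obtain $A(l,n)$.
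\end{proof}

\begin{lemma}[Defaults]\label{lem:default}
In the presence of a local variable $e:R$, the constructions of this section can be carried out in \DL. The resulting terms are equivalent in \DLv{} to the original ones.
\end{lemma}
\begin{proof}
We used (V) only in the variable branch of $\fold$. Replace that branch by
\[
\rec\ (n.P(\ell,n))\ z(\ell)\ (n,\_.\,d)\ |\bx u_x|,
\]
where $d:P(\ell,\su n)$ comes from $e$ by explosion. This term has the required type without (V). With (V) it is equivalent to $z(\ell)$. No occurrence of $\fold$ lies under a $\mathsf{box}$, so $e$ is in scope and the congruence rules apply.
\end{proof}

\section{Well-ordering Proofs}\label{sec:wo}

In this section, we prove the lower bound. We show that one universe pays for one application of the Veblen function, uniformly in the level, and then we apply level recursion.

\subsection{Ordinal Notations}

We fix a standard primitive recursive notation system for $\Gam_\omega$, with order $\prec$, addition, the Veblen functions $\varphi_b$ where $\varphi_0(a)=\omega^a$, and constants $\Gam_k$; see \cite{Sch} for the basic theory. Every number codes a notation, and $0$ codes $0$. Put
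\[
\gamma^0_0:=0,\qquad\gamma^{k+1}_0:=\Gam_k+1,\qquad\gamma^k_{n+1}:=\varphi_{\gamma^k_n}(0).
\]
Besides the elementary laws, we use three standard cofinality facts. They are provable in $\HA$ by induction on the length of $x$.
\begin{enumerate}
\item[(O1)] If $a\succ0$ and $x\prec d+\omega^a$, then $x\prec d+\omega^{a'}\cdot j$ for some $a'\prec a$ and $j\in\mathbb N$.
\item[(O2)] If $b\succ0$ and $x\prec\varphi_b(a)$, then $x\prec\varphi_c^{\,j+1}(d)$ for some $c\prec b$, $j\in\mathbb N$ and $d$, where $d=0$ or $d=\varphi_b(a')+1$ with $a'\prec a$. The superscript denotes iteration.
\item[(O3)] If $x\prec\Gam_k$, then $x\prec\gamma^k_n$ for some $n$.
\end{enumerate}
Let $\Pred_\ell:=\Nat\to\Ty_\ell$. For $X:\Pred_\ell$ define
\begin{align*}
X^{\prec a}&:=\Pi x.\ x\prec a\to X\,x,\\
\Prog(X)&:=(\Pi a.\ R\to X\,a)\times(\Pi a.\ X^{\prec a}\to X\,a),\\
\TI_\ell(a)&:=\Pi(X:\Pred_\ell).\ \Prog(X)\to X^{\prec a}.
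\end{align*}
The first two have level $\ell$, and the last has level $1+\ell$. We call $X$ \emph{progressive} if $\Prog(X)$ holds. Progressive predicates are explosive and closed under intersections. All goals below are explosive, so we may use theorems of $\HA$ and transport freely.

\subsection{The Veblen Step}

The next lemma is a form of the classical argument of Gentzen and Sch\"utte \cite{Sch}. We organize it with Hancock's lenses \cite{Han}. What matters here is that it gives a single core term with a free level variable.

\begin{lemma}[Veblen Step]\label{lem:veblen}
The core inhabits $\Pi b.\ \TI_{1+\ell}(b)\to\TI_\ell(\varphi_b(0))$.
\end{lemma}
\begin{proof}
Define $\Lens:\Pred_{1+\ell}$ by
\[
\Lens\,b:=\Pi(X:\Pred_\ell).\ \Prog(X)\to\Sigma(Y:\Pred_\ell).\ \Prog(Y)\times\Pi a.\ Y\,a\to X^{\prec\varphi_b(a)} .
\]
It suffices to show that $\Lens$ is progressive. Indeed, $\TI_{1+\ell}(b)$ then gives $\Lens\,b$. For a progressive $X$ we obtain a progressive $Y$, hence $Y\,0$, hence $X^{\prec\varphi_b(0)}$.

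$\Lens$ is explosive, since given $R$ we can take $Y:=X$. Now assume $\Lens^{\prec b}$, and let $X$ be progressive.
\begin{itemize}
\item[Case] $b=0$. Put $Y\,a:=\Pi d.\ X^{\prec d}\to X^{\prec d+\omega^a}$. Taking $d=0$ gives $Y\,a\to X^{\prec\omega^a}$. To see that $Y$ is progressive, assume $Y^{\prec a}$, $X^{\prec d}$ and $x\prec d+\omega^a$. If $a=0$, then $x\preceq d$, so $X\,x$. Otherwise take $a'$ and $j$ from (O1). Applying $Y\,a'$ repeatedly, by recursion on $j$, gives $X^{\prec d+\omega^{a'}\cdot j}$, so $X\,x$.

\item[Case] $b\succ0$. By recursion into $\Sigma(X':\Pred_\ell).\Prog(X')$ we define progressive predicates $X_n$. Let $X_0:=X$. Let $X_{n+1}$ be the intersection, over all $c$ and all proofs of $c\prec b$, of the predicates that $\Lens\,c$ assigns to $X_n$. Then $X_{n+1}\,a\to X_n^{\prec\varphi_c(a)}$ for all $c\prec b$.

The intersection $Z\,a:=\Pi n.\,X_n\,a$ is progressive and contained in $X$. For $c\prec b$ it satisfies
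\[
Z\,a\to Z^{\prec\varphi_c(a)},\qquad\text{and hence}\qquad Z\,a\to Z(\varphi_c(a)).\tag{$*$}
\]
Put $Y\,a:=Z^{\prec\varphi_b(a)}$, so that $Y\,a\to X^{\prec\varphi_b(a)}$. To see that $Y$ is progressive, assume $Y^{\prec a}$ and $x\prec\varphi_b(a)$, and take $c,j,d$ from (O2). We have $Z\,d$ because $Z$ is progressive: this is immediate for $d=0$, and for $d=\varphi_b(a')+1$ it follows in two steps from $Y\,a'$. By $(*)$ and recursion on $j$ we get $Z(\varphi_c^{\,j}(d))$. One more use of $(*)$ gives $Z\,x$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Well-ordering]\label{thm:wo}
For every $k$, \DLv{} inhabits $\TI_\ell(\Gam_k)$ for a level variable $\ell$.
\end{theorem}
\begin{proof}
Induction on $k$, outside the type theory. Put $A(\ell,n):=\TI_\ell(\gamma^k_n)$, an explosive core type. Lemma~\ref{lem:veblen} provides a core step $A(1+\ell,n)\to A(\ell,\su n)$. The base $A(\ell,\ze)$ is trivial if $k=0$. Otherwise it is $\TI_\ell(\Gam_{k-1}+1)$, which follows from the IH and progressiveness.

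Theorem~\ref{thm:large}, with a fresh level variable $\ell'$ for $l$, gives $\Pi n.\,\TI_{\ell'}(\gamma^k_n)$. By (O3) we obtain $\TI_{\ell'}(\Gam_k)$, and we rename $\ell'$.
\end{proof}

\begin{corollary}\label{cor:ha}
If $\HA+\TI({<}\Gam_\omega)$ proves a sentence $\chi$, then \DLv{} inhabits $\chi^R$.
\end{corollary}
\begin{proof}
An instance of transfinite induction for a formula $\psi$ follows from $\TI_0(\Gam_k)$ with $X:=\lambda a.\,\psi^R(a)$.
\end{proof}

\section{Logical Relations in a Weak Metatheory}\label{sec:model}

In this section, we prove the upper bound. We first isolate a metatheory $\BB$ in which all universes exist, but each induction may refer only to boundedly many. We reduce $\BB$ to $\PAG$. We then interpret \DLv{} in $\BB$.

\subsection{The Metatheory}

Fix an arithmetical formula $\mathcal A(X,Z,n,x)$ in which the set variable $X$ occurs only positively. For a set $Y$ of pairs, let $Y_n:=\{x\mid(n,x)\in Y\}$, and let $Y\cut r$ consist of the pairs $(n,x)\in Y$ with $n<r$. The formula $\Hier(h,Y)$ says that $Y=Y\cut h$ and
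\[
\forall n<h\ \forall x\,\bigl(x\in Y_n\leftrightarrow\mathcal A(Y_n,Y\cut n,n,x)\bigr).
\]
The language of $\BB$ extends that of $\PA$, with symbols for all primitive recursive functions, by a binary predicate $x\in H_r$. We call the term $r$ a \emph{height}. A formula is \emph{bounded} if no variable is bound at an occurrence inside a height. The logic of $\BB$ is classical, and its axioms are:
\begin{itemize}
\item the quantifier-free axioms of arithmetic and equality;
\item $\Hier(h,H_h)$, and $r\le h\to H_r=H_h\cut r$;
\item induction on $x$ for bounded formulas in which $x$ occurs in no height.
\end{itemize}
Least fixed points give a standard model of $\BB$.

We use two known results about the subsystems $\ACA$ and $\ATR$ of second-order arithmetic. Put $\mathsf T_k:=\ATR+\WO(\Gam_k)$, where $\WO$ expresses well-orderedness.
\begin{enumerate}
\item[(A)] (Avigad \cite{Avi}.) $\ATR$ proves that every positive arithmetical operator, with number and set parameters, has a fixed point.
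\item[(PW)] (Pakhomov and Walsh \cite[Theorem~5.16 and its proof]{PW}.) $\ACA+\WO(\Gam^+(\alpha))$ proves uniform $\Pi^1_1$ reflection for $\ATR+\WO(\alpha)$, where $\Gam^+(\alpha)$ is the notation system for the least $\Gam$-number above $\alpha$. In particular, $\ACA+\WO(\Gam_{k+1})$ proves uniform $\Pi^1_1$ reflection for $\mathsf T_k$.
\end{enumerate}
The following proof uses the familiar technique of trading a principle for finitely iterated reflection; compare \cite{Bek,PW}.

\begin{theorem}[Reduction]\label{thm:red}
Every arithmetical theorem of $\BB$ is a theorem of $\PAG$.
\end{theorem}
\begin{proof}
We use a one-sided sequent calculus with all substitution instances of the axioms as initial sequents. These are bounded formulas. By free-cut elimination \cite{Buss}, an arithmetical theorem $\chi$ has a proof in which every formula is a subformula of $\chi$ or of such an instance, or the negation of one. So all formulas in the proof are bounded.

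For a sequent $\Xi$ with free variables $\vec x$, let $b(\Xi)$ be the sum of its heights. Let $\Xi^Y$ be its disjunction, with each $H_r$ replaced by $Y\cut r$. For a term $b$, write
\[
\Xi[b](\vec x)\quad\text{for}\quad\forall h\,\forall Y\,\bigl(h\ge b\wedge\Hier(h,Y)\to\Xi^Y\bigr).
\]
This formula is $\Pi^1_1$. We show by induction on the proof that for each of its sequents $\Xi$, some $\mathsf T_k$ proves $\forall\vec x\,\Xi[b(\Xi)](\vec x)$. For initial sequents, $\ACA$ suffices.

Consider an inference with conclusion $\Xi$, and suppose that $\mathsf T_k$ works for the premises. Let $b^*$ be the sum of all heights in the inference. By boundedness, an eigenvariable does not occur in $b^*$. We set to $0$ any other variable that is not free in $\Xi$. Then logic alone shows that $\mathsf T_k$ proves $\forall\vec x\,\Xi[b^*](\vec x)$.

It remains to lower $b^*$ to $b:=b(\Xi)$. Fix numerals $\vec n$ for $\vec x$, so that $b\le b^*$ become numbers. By $b^*-b$ applications of (A), $\ATR$ proves that every hierarchy of height $b$ extends to one of height $b^*$. Since $\Xi^Y$ depends only on $Y\cut b$, the theory $\mathsf T_k$ proves $\Xi[b](\vec n)$. This proof is primitive recursive in $\vec n$, verifiably in $\ACA$. By (PW), $\mathsf T_{k+1}$ proves $\forall\vec x\,\Xi[b](\vec x)$.

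At the end sequent we take $h=0$, and find that some $\mathsf T_k$ proves $\chi$. By (PW) again, $\ACA+\WO(\Gam_{k+1})$ proves $\chi$. A model of $\PAG$ together with its definable sets is a model of that theory. So $\PAG$ proves $\chi$.
\end{proof}

\subsection{The Logical Relations}

We interpret types as PERs on programs, following Allen \cite{All}. The fixed points of $\BB$ need not be least. As in the work of Aczel and Feferman \cite{Acz,Fef}, we therefore define each relation together with its intended complement. For the rest of this section we reason in $\BB$. Whenever we speak of derivability of a judgment about programs, $L$ and $\Psi$ are empty.

Four forms of type are \emph{binder types}. Each has a relation $\alpha\doteq\alpha'$ on arguments, and a body $A[\alpha]$ obtained by substituting $\alpha$ in $T$:
\[
\begin{array}{l|l|c|c}
A\Downarrow & \alpha\doteq\alpha' & \text{level of }A & \text{level of }A[\alpha]\\\hline
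\Pi^{k,k'}(x:S).T\ \text{ or }\ \Sigma^{k,k'}(x:S).T & \alpha\sim^k_S\alpha' & \max(k,k') & k'\\
(g:\Ctx)\Rightarrow^{n}T & \text{contexts with }\vdash_\ld\alpha\approx\alpha' & n & n\\
(U:(\Delta\vdash_\ld\at k))\Rightarrow^{n}T & \Delta\vdash_\ld\alpha\approx\alpha'\at k & n & n
\end{array}
\]
We want $a\sim^n_Aa'$ to hold exactly when $A$ evaluates to a form of level $n$ and the corresponding clause holds.
\begin{itemize}
\item $\Nat$, at level $0$: $a$ and $a'$ have the same value.
\item $\varnothing$, at level $0$: never.
\item $\Ty_k$, at level $k+1$: $\El^k\,a\equiv_k\El^k\,a'$, where $\equiv_k$ is defined below.
\item A contextual type, at level $0$: $a\Downarrow\bx e$ and $a'\Downarrow\bx e$ for the same $e$, and the judgment about $e$ that the type describes is derivable at layer $\lc$.
\item One of the three function types: $a$ and $a'$ evaluate to abstractions of that kind with bodies $b$ and $b'$, and $b[\alpha]\sim_{A[\alpha]}b'[\alpha']$ whenever $\alpha\doteq\alpha'$.
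\item $\Sigma$: $a\Downarrow\langle\alpha,b\rangle$ and $a'\Downarrow\langle\alpha',b'\rangle$, with $\alpha\doteq\alpha'$ and $b\sim_{A[\alpha]}b'$.
\end{itemize}
The only negative occurrence of $\sim^n$ is the hypothesis $\alpha\sim^k_S\alpha'$ for $\Pi$. Take relations $E^+_k$ and $E^-_k$ for $k\le n$. Let $\Phi_n(E^+,E^-)$ be the disjunction of the clauses, with that hypothesis replaced by $\neg E^-_k(S,\alpha,\alpha')$ and the other displayed occurrences of $\sim$ replaced by $E^+$. We require
\[
E^+_n\leftrightarrow\Phi_n(E^+,E^-),\qquad E^-_n\leftrightarrow\neg\Phi_n(\neg E^-,\neg E^+).
\]
The clause for $\Ty_k$ refers only to lower levels and is left unchanged in the second equation. Both right-hand sides are positive in $E_n^+$ and $E_n^-$, and together they form our operator $\mathcal A$. From now on $\sim^n$ means $E^+_n$. We call $A$ \emph{determined} at $n$ if $E^-_n(A,\cdot,\cdot)$ is the complement of $E^+_n(A,\cdot,\cdot)$.

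We now define equality of types. A triple $(n,A,A')$ \emph{matches} if $A$ and $A'$ evaluate to the same one of the forms above, with the same level annotations, at level $n$, and any contexts and types of layer $\ld$ that index this form are derivably equivalent. If the form is a binder type, the \emph{children} of the triple are the pairs $A[\alpha],A'[\alpha']$ for $\alpha\doteq\alpha'$, and for $\Pi$ and $\Sigma$ also the pair of domains, each taken at its level. Other triples have no children. A triple is \emph{good} if it matches, both types are determined, and $\sim^n_A$ and $\sim^n_{A'}$ are the same PER.

\begin{definition}
$A\equiv_nA'$ holds if every triple reachable from $(n,A,A')$ by a finite, possibly empty, chain of children is good.
\end{definition}

This definition is arithmetical in $H_{n+1}$. So a formula about $\sim$ and $\equiv$ is equivalent to a bounded one whenever the levels it mentions lie below a parameter. Both relations depend only on the weak head normal forms of their arguments.

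\subsection{Properties of the Logical Relations}

\begin{lemma}[PER]\label{lem:per}
The relation $\equiv_n$ is a PER. If $A\equiv_nA'$, then $\sim^n_A$ and $\sim^n_{A'}$ are the same PER.
\end{lemma}
\begin{proof}
The second claim is goodness of the root. For binder types with $A\equiv_nA'$, both types have the same relation $\doteq$, and it is a PER. This holds by goodness of the domains, or by (S2).

For symmetry, consider the triples $(k,B',B)$ with $k\le n$ and $B\equiv_kB'$. They are good, and they are closed under children because $\doteq$ is symmetric. For transitivity, consider the triples $(k,B,B'')$ with $k\le n$ and $B\equiv_kB'\equiv_kB''$ for some $B'$. They are good. They are closed under children because $\alpha\doteq\alpha'$ implies $\alpha\doteq\alpha$, so that $B[\alpha]\equiv B'[\alpha]\equiv B''[\alpha']$. In both cases we conclude by bounded induction on the length of a chain.
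\end{proof}

\begin{lemma}[Unfolding]\label{lem:unfold}
$A\equiv_nA'$ holds iff $(n,A,A')$ matches and all its children are related by $\equiv$. In that case $\sim^n_A$ satisfies its clause.
\end{lemma}
\begin{proof}
The forward direction is immediate. Conversely, we must show that the root is good.

For forms without children, the two fixed point equations have complementary right-hand sides. The relation is a PER, by Lemma~\ref{lem:per} in the case of $\Ty_k$. It is the same for $A$ and $A'$, by (S2) in the case of contextual types.

For a binder type, $\doteq$ is a PER and is the same on both sides. If $\alpha\doteq\alpha'$, then also $\alpha\doteq\alpha$ and $\alpha'\doteq\alpha'$. So the four bodies $A[\alpha]$, $A[\alpha']$, $A'[\alpha]$, $A'[\alpha']$ are determined and carry the same PER. Any domain is determined too. Hence $\Phi_n(E^+,E^-)$ and $\Phi_n(\neg E^-,\neg E^+)$ both reduce to the intended clause, for $A$ and for $A'$. Thus both types are determined, and the clause visibly defines the same PER for both.
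\end{proof}

\subsection{Semantic Judgments and Fundamental Theorems}

An \emph{instance} of $L\mid\Psi;\Gamma$ is a triple $\theta=(\nu,\sigma,\rho)$. Here $\nu$ assigns numbers to $L$, the global substitution $\sigma:\Psi[\nu]$ is derivably well typed, and $\rho$ assigns programs to the variables of $\Gamma[\nu][\sigma]$. We write $e\theta$ for $e[\nu][\sigma][\rho]$. Two instances are \emph{related}, $\theta\sim\theta'$, if:
\begin{itemize}
\item $\nu=\nu'$, and $\sigma\approx\sigma':\Psi[\nu]$ is derivable;
\item for each entry $x:T\at k$ of $\Gamma[\nu][\sigma]$, with counterpart $T'$ in $\Gamma[\nu][\sigma']$, we have $T[\rho]\equiv_kT'[\rho']$ and $\rho(x)\sim^k_{T[\rho]}\rho'(x)$.
\end{itemize}
This is a PER by (S2) and Lemma~\ref{lem:per}. A judgment is \emph{valid} if for all $\theta\sim\theta'$:
\[
\begin{array}{l@{\qquad}l}
T\approx T'\at l & T\theta\equiv_{l[\nu]}T'\theta',\\
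t\approx t':T\at l & T\theta\equiv_{l[\nu]}T\theta'\ \text{ and }\ t\theta\sim_{T\theta}t'\theta',\\
\delta\approx\delta':\Delta & (\nu,\sigma,\delta\theta)\sim(\nu,\sigma',\delta'\theta')\ \text{ as instances of }\Delta.
\end{array}
\]
Well-formedness and typing are the reflexive cases. Judgments about contexts count as valid. At $\omega$, validity of $(\vec\ell\Rightarrow T)\approx(\vec\ell\Rightarrow T')$ means validity of $T\approx T'$ over $L,\vec\ell$. Validity of $t\approx t':\vec\ell\Rightarrow T$ means validity of $t\,\vec\ell\approx t'\,\vec\ell:T$ over $L,\vec\ell$.

Validity is not a bounded formula, so $\BB$ cannot use it in an induction on all derivations. We proceed in three steps.

\begin{lemma}[Semantic Rules]\label{lem:rules}
$\BB$ proves the following. Consider an inference in a derivation of \DLv, either at layer $\lm$, or at layer $\ld$ with $L$ and $\Psi$ empty. Suppose it is not a rule for global variables. If its premises at that layer are valid, then so is its conclusion.
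\end{lemma}
\begin{proof}
Fix $\theta\sim\theta'$. We use (S1) silently, and treat each typing rule together with its congruence rule.
\begin{itemize}
\item[Case] Structural rules. We also have $\theta\sim\theta$, $\theta'\sim\theta$ and $\theta'\sim\theta'$. So symmetry, transitivity and conversion follow from Lemma~\ref{lem:per}. The variable rule is part of the definition of $\theta\sim\theta'$. Among local substitutions, the empty one is trivial, and the weakening to a context variable selects a prefix of $\rho$ and $\rho'$. For an extension, the premises on the type and on the term give the two conditions on the new entry.

\item[Case] Type formation. The triple matches, by (S2) for the indices of layer $\ld$. For a binder type, any $\alpha\doteq\alpha'$ extends $\theta\sim\theta'$ to related instances of the premise on the body. For $\Pi$ and $\Sigma$ this uses the premise on the domain. So all children are related, and Lemma~\ref{lem:unfold} applies. The rule for $\El$ is the clause for $\Ty_k$. The rules for codes and the decoding equations reduce to type formation.

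\item[Case] Functions and pairs. For an introduction, we extend the instances as above and obtain the clause. For an application, the arguments satisfy $\alpha\doteq\alpha'$, by a premise for $\Pi$ and by (S2) for the meta-functions. The clause relates the results. The condition on their type is a child of $A\theta\equiv A\theta'$, where $A$ is the function type. Projections are the same, since $\fst\langle\alpha,b\rangle\doteq\alpha$. In a $\beta$ rule one side reduces to the other, and the reducts are related by the premises. In an $\eta$ rule the two sides have the same reducts after application or projection.

\item[Case] Natural numbers. The constructors are immediate. For $\rec$ with motive $M\at l$, we show by induction on $j$ that for all programs $a,a'$ of value $j$, the two recursions on $a$ and $a'$ are related at $M\theta[a/x]$. Each case is one reduction followed by a premise. Validity of $M$ identifies the PERs at programs of equal value. The induction formula mentions only the level $l[\nu]$, so it is bounded. The $\beta$ rules follow.

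\item[Case] $\mathsf{box}$ and $\mathsf{letbox}$. By (S2) and (S4), $e[\nu][\sigma]$ and $e[\nu][\sigma']$ are the same well-typed code, so the two boxes are related. For $\mathsf{letbox}$, both scrutinees evaluate to the same $\bx e$ with $e$ well typed. Hence $\sigma,e/u\approx\sigma',e/u$ is derivable, and the premise on the body relates the reducts at the motive for $\bx e$. The scrutinee is related to $\bx e$, so validity of the motive gives the required type. The $\beta$ rule is the same computation.

\item[Case] The recursor on code. Let $\elim$ and $\elim'$ be the two recursors, with motives and branches instantiated by $\theta$ and $\theta'$. We claim the following for all numbers $l$ and all code $e$. If $\vdash_\ld\Delta\approx\Delta'$, $\Delta\vdash_\ld T\approx T'\at l$ and $\Delta\vdash_\lc e:T\at l$ are derivable, then
\[
\elim(l,\Delta,T,\bx e)\ \sim\ \elim'(l,\Delta',T',\bx e)\qquad\text{at }\Mt\theta\,(l,\Delta,T,\bx e).
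\]
We prove it together with the analogue for types, by induction on the size of $e$. Although $l$ is arbitrary, it occurs only inside syntax. The relations used are those at levels $l_1[\nu]$ and $l_2[\nu]$, so this induction is bounded.

Both sides reduce to the branch for the head of $e$. By (S5), the components of $e$ are well typed. So they extend $\sigma\approx\sigma'$ to equivalent global substitutions for the variables of that branch. For $\lambda$, the two synthesized codomains are equivalent by Lemma~\ref{lem:ty} and (S2). For a variable, we use $T\approx T'$ and the fact that $e$ has type $T$ at layer $\lv$. The recursive calls are related by the IH, and their types are related by validity of the motives. We thus have related instances of the premise on the branch. That premise relates the reducts at the motive for the type in the conclusion of the rule for $e$. By (S5) this type is equivalent to $T$, and validity of the motive proves the claim.

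General scrutinees evaluate to the same box, and we conclude as for $\mathsf{letbox}$. In a $\beta$ rule, one side is an instance of a branch and the other reduces to an instance of it. These instances are related by the argument just given. This covers (V), because a term of layer $\lv$ becomes a local variable under $\sigma$.

\item[Case] Universe polymorphism. Formation holds by definition. Introduction, $\beta$ and $\eta$ hold by one reduction. For elimination, we extend $\nu$ by the values of the level arguments.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Fundamental, Core]\label{thm:core}
$\BB$ proves that every derivable judgment of layer $\ld$ with $L$ and $\Psi$ empty is valid.
\end{theorem}
\begin{proof}
All judgments in such a derivation are of the same kind, and none uses a global variable. Their levels are numbers below some $h$, so their validity is expressed by a formula bounded by $h$. We use induction along the derivation and Lemma~\ref{lem:rules}.
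\end{proof}

\begin{theorem}[Fundamental]\label{thm:fund}
For each derivable judgment of \DLv{} at layer $\lm$, the theory $\BB$ proves that it is valid.
\end{theorem}
\begin{proof}
Induction on the derivation, outside $\BB$. By Lemma~\ref{lem:rules}, only the rules for running code remain. Consider $u^\delta\approx u^{\delta'}:T[\delta]$, where $u:(\Delta\vdash_iT\at l)$ and $\delta\approx\delta':\Delta$ is valid. Fix $\theta\sim\theta'$ and suppress $\nu$. By (S2) and (S3), the judgments
\[
\Delta[\sigma]\vdash_\ld T[\sigma]\approx T[\sigma']\qquad\text{and}\qquad
\Delta[\sigma]\vdash_\ld\sigma(u)\approx\sigma'(u):T[\sigma]
\]
are derivable. They are valid by Theorem~\ref{thm:core}.

The assignments $\delta\theta$ and $\delta'\theta'$ are related with respect to $\Delta[\sigma]$ on the left and $\Delta[\sigma']$ on the right. They are also related with $\Delta[\sigma]$ on both sides. The conditions on values are the same. The conditions on types follow by induction along $\Delta[\sigma]$, applying Theorem~\ref{thm:core} to each entry; this induction is bounded by the levels in $\Delta[\sigma]$.

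The second judgment now relates $\sigma(u)[\delta\theta]$ and $\sigma'(u)[\delta'\theta']$, which are $u^\delta\theta$ and $u^{\delta'}\theta'$. The first, used in the same way with $\delta$ on both sides, gives $T[\delta]\theta\equiv T[\delta]\theta'$. The case of a global type variable is the same.
\end{proof}

\section{Consequences and Proof-theoretic Strength}

In this section, we combine the two bounds. We say that a type theory \emph{proves} an arithmetical sentence $\chi$ if it has a closed term of type $\Pi(R:\Ty_0).\,\chi^R$. A formula is \emph{negative} if it is built from equations by $\to$ and $\forall$. Every arithmetical formula is classically equivalent to a negative one.

\subsection{Arithmetical Theorems}

In the model, $\varnothing\sim_{\Ty_0}\varnothing$. So we may instantiate $R$ with $\varnothing$, and we write $\chi^\varnothing$ for the result. An \emph{element} of a type $A$ is a program $a$ with $a\sim_Aa$.

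\begin{lemma}[Adequacy]\label{lem:adeq}
For each negative formula $\chi(\vec x)$, the theory $\BB$ proves that $\chi^\varnothing(\vec n)$ has an element iff $\chi(\vec n)$ holds.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:core}, $\chi^\varnothing$ carries the same PER at any arguments with the same values. Put $a_{s=t}:=\lambda r.r$ and $a_{\chi\to\psi}:=a_{\forall x\psi}:=\lambda\_.\,a_\psi$. We show by induction on $\chi$ that $a_\chi$ is an element if $\chi$ holds, and that $\chi$ holds if there is any element.

Arithmetical induction shows that the terms for primitive recursive functions have the right values. It also shows that an equation evaluates to $\varnothing\to\varnothing$ when true and to $\varnothing$ when false. The cases $\to$ and $\forall$ follow from the IH and the clause for $\Pi$, by applying an element to $a_\chi$ or to a numeral.
\end{proof}

\begin{theorem}[Arithmetical Strength]\label{thm:arith}
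Let $\chi$ be a negative sentence or a $\Pi^0_2$ sentence. Then \DLv{} proves $\chi$ iff $\PAG$ proves $\chi$.
\end{theorem}
\begin{proof}
If \DLv{} proves $\chi$, then by Theorem~\ref{thm:fund}, $\BB$ proves that $\chi^\varnothing$ has an element. For negative $\chi$, Lemma~\ref{lem:adeq} shows that $\BB$ proves $\chi$. For $\chi=\forall x\exists y\,\psi$ with $\psi$ an equation, we apply the element to a numeral, take the value of the first projection, and use Lemma~\ref{lem:adeq} on the second. In both cases Theorem~\ref{thm:red} applies.

Conversely, if $\PAG$ proves $\chi$, then so does $\HA+\TI({<}\Gam_\omega)$. This follows by the negative translation, and for $\Pi^0_2$ sentences by Friedman's translation \cite{Fri}. Both translations preserve the schema of transfinite induction. We conclude by Corollary~\ref{cor:ha}.
\end{proof}

\begin{corollary}[Non-conservativity]
\DLv{} is consistent, and it proves the consistency of its core and of $\ATR$. So there is a closed core type that is inhabited in \DLv{} but not in the core.
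\end{corollary}
\begin{proof}
A closed term of type $\Pi(R:\Ty_0).\,R$ would give an element of $\varnothing$. By Theorem~\ref{thm:fund} in the standard model, \DLv{} has no such term. By Theorem~\ref{thm:core}, $\BB$ proves that the core has none. This statement $\chi$ is $\Pi^0_1$, so by Theorems~\ref{thm:red} and~\ref{thm:arith}, \DLv{} proves it. The consistency of $\ATR$ is provable in $\PAG$ by (PW), so \DLv{} proves it too.

The sentences proved by the core form a recursively enumerable theory. It contains $\HA$ and is closed under modus ponens, verifiably so, and $\chi$ states its consistency. By G\"odel's second incompleteness theorem, the core does not prove $\chi$.
\end{proof}

\subsection{Computable Functions}

For functions, the extension of (V) makes no difference.

\begin{theorem}[Computational Strength]\label{thm:fun}
For $F:\mathbb N\to\mathbb N$, the following are equivalent:
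\begin{enumerate}
\item $F$ is computed by a closed term of \DL;
\item $F$ is computed by a closed term of \DLv;
\item $F$ is a provably total recursive function of $\PAG$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2). Assume that $f$ computes $F$ in \DLv. By Theorem~\ref{thm:fund}, $\BB$ proves that $f\,\bar n$ has a value for every $n$. This sentence is arithmetical, so Theorem~\ref{thm:red} gives (3).

Assume (3). By Kleene's normal form, there are an equation $\psi(x,y)$ and a primitive recursive function $o$ such that $\PAG$ proves $\forall x\exists y\,\psi$, and $F(x)=o(y)$ whenever $\psi(x,y)$. The proof of Theorem~\ref{thm:arith} gives a term $p:\Pi x.\Sigma y.\,\psi^R$ of \DLv{} in the context $R:\Ty_0$. It uses (V) only through Section~\ref{sec:lev}. By Lemma~\ref{lem:default}, there is a term $p'$ of \DL{} of the same type, in the context $R:\Ty_0,e:R$, with $p\approx p'$ in \DLv. Put
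\[
f:=\lambda x.\ o\bigl(\fst(p'[\Nat/R,\ze/e]\ x)\bigr),
\]
a closed term of \DL. We evaluate it using Theorem~\ref{thm:fund} in the standard model.

Validity of $p$ at the instance $\varnothing/R$, with Lemma~\ref{lem:adeq}, shows that $\fst(p[\varnothing/R]\,\bar n)$ has a value $y$ with $\psi(n,y)$. No reduction rule for terms distinguishes $\varnothing$ as its head, so replacing $\varnothing$ by $\Nat$ maps reduction steps of terms to reduction steps. Hence $\fst(p[\Nat/R]\,\bar n)$ also has value $y$. By validity of $p\approx p'$, so does $\fst(p'[\Nat/R,\ze/e]\,\bar n)$. Therefore $f\,\bar n$ has value $o(y)=F(n)$.
\end{proof}

\begin{corollary}[No Staging]
\DL{} computes a function that no core term computes. So no translation from \DL{} to its core preserves the meaning of closed terms of type $\Nat\to\Nat$.
\end{corollary}
\begin{proof}
If $n$ codes a core derivation of a closed term $f:\Nat\to\Nat$, let $F(n)$ be one more than the value of $f\,\bar n$. Otherwise let $F(n):=0$. By Theorem~\ref{thm:core}, $\BB$ proves that $F$ is total. By Theorems~\ref{thm:red} and~\ref{thm:fun}, \DL{} computes $F$. By diagonalization, no core term does.
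\end{proof}

Theorem~\ref{thm:fund} also locates the safe use of tactics. A closed meta-program of type $\square(\cdot\vdash T\at l)$ evaluates to the code of a core term of type $T$. A proof assistant that uses meta-programs only in this way adds no theorems. One that also runs code inside proofs, with recursion on code as an induction principle, commits to transfinite induction up to every $\Gam_k$.

Two questions remain open. We do not know whether the lower bounds hold for a core without $\Sigma$-types, on which Lemma~\ref{lem:veblen} relies. We also do not know whether \DL{} without the extension of (V) proves new arithmetical sentences, although by Theorem~\ref{thm:fun} it computes new functions.

\end{document}
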